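# A short proof of the secrecy capacity of the MIMO wiretap channel with a receiver-side power constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banawan and Ulukus determined the secrecy capacity of the Gaussian MIMO wiretap channel when a minimum power must be delivered to the eavesdropper. We give an elementary proof of both of their capacity formulas, for arbitrary channel matrices. We add a few scalar antennas to the eavesdropper, so that she can simulate the legitimate receiver. A one-line second-moment computation then bounds what each added antenna reveals. The converse needs no optimality conditions, single-letterization, perturbation of the channel, or previously known secrecy capacity.

## 1. The theorem

Let $H$ and $G$ be real matrices of sizes $d_Y\times d$ and $d_Z\times d$. At time $i$ the legitimate receiver (Bob) and the eavesdropper (Eve) observe

$$Y_i=HX_i+N_i',\qquad Z_i=GX_i+N_i .$$

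The noises are independent standard Gaussian vectors, independent of the message and the input.

A code of length $n$ consists of a stochastic encoder, which maps a uniform message $W\in\{1,\dots,M_n\}$ to $X^n$, and a decoder for Bob. It must satisfy

$$\frac1n\sum_{i=1}^n\|X_i\|^2\le P,\qquad \frac1n\sum_{i=1}^n\mathbb E\|Z_i\|^2\ge E. \tag{1}$$

A rate $R$ is achievable if there are such codes with $\frac1n\log M_n\to R$, error probability $\varepsilon_n\to0$, and $\frac1nI(W;Z^n)\to0$. The secrecy capacity $C$ is the supremum of the achievable rates. Logarithms are natural.

Received power is averaged over the noise, as in the capacity expressions of [1]. It does not matter whether the constraints are also averaged over the transmitted words. Our converse uses only the averaged constraints, and our codes meet both constraints for every transmitted word.

Put $\tilde E=E-d_Z$ and

$$\mathcal S=\{S\succeq0:\ \operatorname{tr}S\le P,\ \operatorname{tr}(GSG^T)\ge\tilde E\},$$

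$$f(Q)=\tfrac12\log\det(I+HQH^T)-\tfrac12\log\det(I+GQG^T).$$

By (1), every code has $\frac1n\sum_i\mathbb E X_iX_i^T\in\mathcal S$. Let $\gamma$ be the largest eigenvalue of $G^TG$, and let $v$ be any corresponding unit eigenvector. We assume $\tilde E\le\gamma P$, since otherwise $\mathcal S$ is empty and there are no codes.

**Theorem** (Banawan and Ulukus [1, Theorem 1]). *We have $C=C_{\rm mean}=C_{\rm noise}$, where*

$$C_{\rm mean}=\max\{f(Q):\ Q\succeq0,\ \mu\in\mathbb R^d,\ Q+\mu\mu^T\in\mathcal S\},$$

$$C_{\rm noise}=\max\{f(Q_1+Q_2)-f(Q_2):\ Q_1,Q_2\succeq0,\ Q_1+Q_2\in\mathcal S\}.$$

*The first value is achieved by Gaussian signalling with a mean, $X\sim\mathcal N(\mu,Q)$. The second is achieved by $X=V+U$, where $V\sim\mathcal N(0,Q_1)$ carries the message and $U\sim\mathcal N(0,Q_2)$ is independent artificial noise.*

Both maxima exist by compactness.

## 2. Previous proofs and what is new

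Achievability is the standard wiretap coding argument of Wyner [2] and Csiszár and Körner [3]. The difficulty is the converse.

The proof in [1] first reduces to a two-sided matrix constraint, using a continuity theorem for point-to-set maps. It then runs two channel-enhancement arguments based on Karush–Kuhn–Tucker (KKT) conditions, one for each formula. It also uses the known capacity of the degraded channel, a limiting argument for non-invertible $H$ and $G$, and a rank-one lemma stated for the case where $\gamma$ is a simple eigenvalue.

For $\tilde E\le0$ the theorem is the classical MIMO wiretap theorem. The right benchmark is therefore the simplest proof of that theorem and of its version under a constraint $\mathbb E XX^T\preceq S$. The approaches I know are the following.

- **Saddle point.** Khisti and Wornell [4] and Oggier and Hassibi [5] give Eve's output to Bob. They then analyse a minimax problem over input covariances and noise correlations.
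- **Enhancement from KKT conditions.** Liu and Shamai [6], adapting [7], build a degraded channel from Lagrange multipliers and evaluate its secrecy capacity. They work with invertible channel matrices and pass to a limit. Liu, Liu, Poor and Shamai [9, Theorem 2] obtain the artificial-noise formula under a matrix constraint in the same way.
- **Explicit enhancement.** Bustin, Liu, Poor and Shamai [8] construct the enhanced channel and the optimal covariance from generalized eigenvectors. They evaluate the bound through the matrix relation between mutual information and minimum mean-square error (I-MMSE). The extension to general matrices is [9, Theorem 3]. Khina, Kochman and Khisti [10] rederive the closed form by linear algebra and calculus, taking the converse of [6] as given.
- **Doubling.** Goldfeld and Permuter [12] prove Gaussian optimality in a more general model by the factorization and rotation method of Geng and Nair [11].

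In related recent work, Sheelo, Golan and Pakman [13] find the "unique information" of jointly Gaussian vectors in closed form. This is a minimization over couplings of the kind that occurs in [4, 5].

**What is new.** The contribution is the proof, not the formulas. Enhancement is due to [6, 7]. The generalized eigenvectors and the matrix $Q_+$ below are those of [8], and our enlarged receiver is essentially theirs in other coordinates. Bounding a conditional entropy by the entropy of a linear estimation error is also standard, and is used in [4].

The simplification is to write the enhanced receiver as *Eve plus scalar antennas*, chosen so that identity (6) below bounds each antenna separately. This has three effects.

1. The scalar Gaussian maximum-entropy bound replaces the degraded-channel capacity theorem, the I-MMSE relation and the saddle-point analysis.
2. The bound applies directly to $n$ channel uses. Single-letterization and the two-sided matrix constraint are not needed.
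3. Neither $H$ nor $G$ is inverted, so all dimensions and ranks are treated at once.

Both capacity formulas come from the same bound, and $\gamma$ may have any multiplicity. The converse uses only linear algebra, the chain rule, data processing, Fano's inequality and the maximum-entropy bound.

## 3. The key inequality

**Proposition.** *For every $S\succeq0$ there are matrices $0\preceq Q_+,Q_-\preceq S$ such that*

$$f(Q_+)=f(S)-f(Q_-), \tag{2}$$

*and such that every pair $(W,X^n)$ that is independent of the noises and has $\frac1n\sum_i\mathbb E X_iX_i^T\preceq S$ satisfies*

$$I(W;Y^n)\le I(W;Z^n)+nf(Q_+). \tag{3}$$

**Proof.** We may assume $S=I$. Indeed, each $X_i$ lies almost surely in the range of $S$. Hence $X_i=S^{1/2}\tilde X_i$, where $\tilde X_i=(S^{1/2})^\dagger X_i$ and $\dagger$ denotes the pseudoinverse, and $\frac1n\sum_i\mathbb E\tilde X_i\tilde X_i^T\preceq I$. Replacing $(X_i,H,G)$ by $(\tilde X_i,HS^{1/2},GS^{1/2})$ leaves the outputs unchanged and replaces $f(Q)$ by $f(S^{1/2}QS^{1/2})$.

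Put
$$A=I+H^TH,\qquad B=I+G^TG.$$
The spectral theorem for $B^{-1/2}AB^{-1/2}$ gives a basis $u_1,\dots,u_d$ and numbers $\lambda_j>0$ with

$$u_j^TBu_k=\delta_{jk},\qquad u_j^TAu_k=\lambda_j\delta_{jk}.$$

Let $J_+=\{j:\lambda_j>1\}$ and $J_-=\{j:\lambda_j\le1\}$.

**Step 1: the matrices $Q_\pm$.** For $J\subseteq\{1,\dots,d\}$, let $D$ be the matrix with columns $u_j$, $j\in J$. Let $\Pi_J=D(D^TD)^{-1}D^T$ be the orthogonal projection onto their span, with $\Pi_\emptyset=0$. The identity $\det(I+MM')=\det(I+M'M)$ gives

$$\det(I+H\Pi_JH^T)=\frac{\det(D^TAD)}{\det(D^TD)},\qquad \det(I+G\Pi_JG^T)=\frac{\det(D^TBD)}{\det(D^TD)}.$$

Therefore

$$f(\Pi_J)=\tfrac12\sum_{j\in J}\log\lambda_j. \tag{4}$$

Take $Q_\pm=\Pi_{J_\pm}$. Since $\Pi_{\{1,\dots,d\}}=I$, equation (4) gives (2).

**Step 2: with extra antennas, Eve can simulate Bob.** For $j\in J_+$ put $a_j=\sqrt{\lambda_j-1}\,u_j$, and give Eve the scalar observations

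$$T_{ji}=a_j^TBX_i+\xi_{ji},\qquad i=1,\dots,n,$$

where the $\xi_{ji}$ are new independent standard Gaussians. Write $T$ for the whole array. Eve's channel matrix is now $F$, obtained by appending the rows $a_j^TB$ to $G$.

Expanding $x=\sum_j(u_j^TBx)u_j$, we find

$$\|Hx\|^2-\|Gx\|^2=x^T(A-B)x=\sum_{j=1}^d(\lambda_j-1)(u_j^TBx)^2\le\sum_{j\in J_+}(a_j^TBx)^2 .$$

Thus $\|Hx\|\le\|Fx\|$ for all $x$, so $Fx\mapsto Hx$ is a well-defined contraction on the range of $F$. Extending it by zero on the orthogonal complement gives $H=LF$ with $LL^T\preceq I$.

Let Eve multiply each enlarged observation by $L$ and add independent $\mathcal N(0,I-LL^T)$ noise. She obtains $HX_i$ plus standard Gaussian noise, which is Bob's channel. By data processing and the chain rule,

$$I(W;Y^n)\le I(W;Z^n,T)=I(W;Z^n)+I(W;T\mid Z^n). \tag{5}$$

**Step 3: antenna $j$ reveals at most $\frac12\log\lambda_j$ per use.** Since $B=I+G^TG$,

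$$\Delta_{ji}:=T_{ji}-(Ga_j)^TZ_i=a_j^TX_i-(Ga_j)^TN_i+\xi_{ji}. \tag{6}$$

The three terms on the right are independent, and the last two are centred. Hence

$$\frac1n\sum_{i=1}^n\mathbb E\Delta_{ji}^2\le\|a_j\|^2+\|Ga_j\|^2+1=a_j^TBa_j+1=\lambda_j .$$

The maximum-entropy bound $h(\Delta_{ji})\le\frac12\log(2\pi e\,\mathbb E\Delta_{ji}^2)$ and concavity of the logarithm give

$$h(T\mid Z^n)=h(\Delta\mid Z^n)\le\sum_{j\in J_+}\sum_{i=1}^nh(\Delta_{ji})\le\sum_{j\in J_+}\frac n2\log(2\pi e\lambda_j).$$

On the other hand,

$$h(T\mid Z^n,W)\ge h(T\mid Z^n,W,X^n)=h(\xi)=\sum_{j\in J_+}\frac n2\log(2\pi e).$$

Subtracting and using (4),

$$I(W;T\mid Z^n)\le\frac n2\sum_{j\in J_+}\log\lambda_j=nf(Q_+).$$

Together with (5), this proves (3). ∎

## 4. Proof of the theorem

**Converse.** Given a code, let $S=\frac1n\sum_i\mathbb E X_iX_i^T\in\mathcal S$, and take $Q_\pm$ from the Proposition. We show that $f(Q_+)$ is a feasible value in both maximizations.

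- Take $Q_1=S-Q_-$ and $Q_2=Q_-$. Then (2) gives $f(Q_+)\le C_{\rm noise}$.
- Take $\mu=\sqrt{\operatorname{tr}(S-Q_+)}\;v$. Then $\operatorname{tr}(Q_++\mu\mu^T)=\operatorname{tr}S$, and
$$\|G\mu\|^2=\gamma\operatorname{tr}(S-Q_+)\ge\operatorname{tr}\big(G(S-Q_+)G^T\big).$$
So $Q_++\mu\mu^T\in\mathcal S$, and $f(Q_+)\le C_{\rm mean}$.

Fano's inequality and (3) now give

$$(1-\varepsilon_n)\log M_n\le\log2+I(W;Z^n)+n\min(C_{\rm mean},C_{\rm noise}).$$

Dividing by $n$ and letting $n\to\infty$ yields $C\le\min(C_{\rm mean},C_{\rm noise})$.

**Achievability.** We use the direct part of the wiretap coding theorem [2, 3] in the following form. The Appendix proves it with the constraints (1) enforced exactly.

**Coding lemma.** *Let $X=V+U$, where $V\sim\mathcal N(\mu,Q_1)$ and $U\sim\mathcal N(0,Q_2)$ are independent and $\mathbb E XX^T\in\mathcal S$. Then*

$$C\ge I(V;Y)-I(V;Z)=f(Q_1+Q_2)-f(Q_2).$$

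Taking $Q_2=0$ gives $C\ge C_{\rm mean}$, and taking $\mu=0$ gives $C\ge C_{\rm noise}$. Hence $C=C_{\rm mean}=C_{\rm noise}$, and both signalling schemes are optimal. ∎

**Remark.** The Proposition allows an arbitrary random variable $W$. With $n=1$ and $W=V$, the argument above gives $I(V;Y)-I(V;Z)\le C$ for every Markov chain $V\to X\to(Y,Z)$ with $\mathbb E XX^T\in\mathcal S$. The two Gaussian choices therefore also maximize the constrained Csiszár–Körner expression used in [1].

## Appendix: proof of the coding lemma

This is the usual random-binning argument, followed by a small modification that enforces (1), including in the boundary case $\tilde E=\gamma P$.

We use Shannon's random coding theorem [14, Chapters 5 and 7]. It states that, on a memoryless channel, if codewords are drawn independently with i.i.d. letters at a rate below the single-letter mutual information, then the decoding error averaged over codebooks tends to zero.

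**Preparation.** The constant word with letters $\sqrt P\,v$ satisfies (1), so $C\ge0$. We may therefore assume $I(V;Y)>I(V;Z)$, which forces $P>0$. Put

$$\ell(x)=\gamma\|x\|^2-\|Gx\|^2\ge0,\qquad b=\gamma P-\tilde E\ge0 .$$

Then $\mathbb E\|X\|^2\le P$ and $\mathbb E\ell(X)\le b$. Multiply $V$ and $U$ by a number $\theta<1$ close to $1$, and keep the same notation. By the law of large numbers, an i.i.d. sequence $X^n$ now satisfies

$$\sum_{i=1}^n\|X_i\|^2\le nP,\qquad\sum_{i=1}^n\ell(X_i)\le nb \tag{7}$$

with probability tending to one. (If $b=0$, then $\ell(X)=0$ almost surely.)

**Random binning.** For small $\delta>0$, put

$$R=I(V;Y)-I(V;Z)-\delta,\qquad R'=\max\{I(V;Z)-\delta,\,0\}.$$

Draw a codebook $\mathcal C$ of independent words $V^n(w,k)$ with i.i.d. letters distributed as $V$, for $w\le\lceil e^{nR}\rceil$ and $k\le\lceil e^{nR'}\rceil$. Send $X^n=V^n(W,K)+U^n$, where $K$ is uniform and $U^n$ is fresh i.i.d. artificial noise.

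Since $R+R'<I(V;Y)$, Bob can decode $(W,K)$ with vanishing error. Given $W$, Eve can decode $K$ with vanishing error, because either $R'<I(V;Z)$ or $K$ is constant. By Fano's inequality,

$$\begin{aligned}I(W;Z^n\mid\mathcal C)&=I(W,K;Z^n\mid\mathcal C)-I(K;Z^n\mid W,\mathcal C)\\&\le nI(V;Z)-nR'+o(n)\le n\delta+o(n).\end{aligned}$$

**Enforcing the constraints.** If $X^n$ violates (7), send the zero word instead. Averaged over the codebook, $X^n$ is i.i.d., so this adds $o(1)$ to the average error. It adds at most $\log2$ to the leakage, since Eve's new output can be simulated from her old output and the indicator of replacement.

Next append one letter $X_{n+1}=sv$, with $s\ge0$ chosen to make the total transmitted energy exactly $(n+1)P$. Since $\ell(sv)=0$, every transmitted word satisfies

$$\sum_{i=1}^{n+1}\|GX_i\|^2=\gamma(n+1)P-\sum_{i=1}^n\ell(X_i)\ge(n+1)\tilde E .$$

Thus (1) holds word by word. Bob ignores the last letter. It adds at most $I(X_{n+1};Z_{n+1})\le\frac12\log(1+\gamma(n+1)P)=o(n)$ to the leakage.

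By Markov's inequality, some codebook has both error probability and leakage at most three times their averages, hence $o(1)$ and at most $3n\delta+o(n)$ respectively. Let $\delta\to0$ and $\theta\to1$ sufficiently slowly as $n\to\infty$. Since $f$ is continuous, the lemma follows. ∎
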